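\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{bsthm}{Bergman--Small Theorem}
\newtheorem*{sdthm}{Strange Duality}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\gequ}{\geqslant}
\newcommand{\lequ}{\leqslant}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Base Points of Generalized Theta Linear Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective complex curve of genus at least two, and let
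$\cL$ be the theta line bundle on the moduli space of semistable bundles of
rank $r$ and trivial determinant on $C$. We prove that $|\cL^k|$ has base
points whenever $r\gequ 4k(k+1)$. Hence, on every curve, the power of $\cL$
needed for global generation grows at least like $\sqrt{r}$. We also
determine all sets of integers $k$ for which a single bundle can be a base
point of $|\cL^k|$: they are exactly the sets of gaps of numerical
semigroups.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

\noindent
Let $C$ be a smooth projective complex curve of genus $g\gequ 2$, and let
$SU(r)$ be the moduli space of semistable vector bundles on $C$ with rank $r$
and trivial determinant. The Picard group of $SU(r)$ has an ample generator
$\cL$ \cite{DN}, and the sections of $\cL^k$ are the {\em generalized theta
functions} of level $k$. On a Jacobian, the theta functions of any level
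$k\gequ 2$ have no common zero. The corresponding problem for $SU(r)$ is to
decide when the linear series $|\cL^k|$ has base points (see \cite{B1},
\cite{LP}, \cite{P2}).

This is the effective form of Faltings' criterion \cite{F}, which says that a
bundle $E$ is semistable if and only if $E\otimes F$ has no cohomology for
some nonzero bundle $F$. Indeed, by the strange duality theorem of Belkale
\cite{Be1} and Marian and Oprea \cite{MO}, a point $[E]$ of $SU(r)$ lies
outside the base locus of $|\cL^k|$ exactly when $F$ can be chosen of rank
$k$. We consider two questions: (i) how large must $k$ be, in terms of $r$,
for the base locus to be empty, and (ii) for which sets of levels can a given
bundle be a base point?

Upper bounds in (i) were found by Le Potier \cite{LP}, Popa \cite{P2}, and
Popa and Roth \cite{PR}. The last of these papers shows that $|\cL^k|$ is
base point free for $k\gequ r^2/4$. Base points at level one were discovered
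by Raynaud \cite{R}; for further examples see \cite{P1}, \cite{Ar}, \cite{S},
\cite{Pa}.

At higher levels the known examples are far from the upper bounds. Popa
\cite{P1} noticed that strange duality leads to base points for multiples of
$\cL$. Raynaud's bundles serve this purpose when $g>k$, in ranks which are at
least exponential in $k$. Hein \cite{He} produced base points at every level
on every curve, in ranks which depend on the genus. We know of no earlier
bound for the rank which is polynomial in $k$ and independent of the curve.
Our first result gives a quadratic one.

\begin{thm}
\label{rankthm}
Let $k\gequ 1$, and suppose that
\[
r\gequ 4k(k+1),\qquad\text{or that}\qquad g>k\ \text{ and }\ r\gequ 2k(k+2).
\]
Then there is a point of $SU(r)$ which is a base point of $|\cL^l|$ for every
$l$ with $1\lequ l\lequ k$, and for no $l>k$.
\end{thm}

In particular, if $\cL^k$ is globally generated and $k\gequ 1$, then
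\begin{equation}
\label{lower}
k>\tfrac12\bigl(\sqrt{r+1}-1\bigr).
\end{equation}
Together with \cite{PR}, this shows that on every curve the answer to (i)
lies between two positive powers of $r$. We do not determine its exact order
of growth.

For question (ii) we have a complete answer. Given a point $[E]$ of $SU(r)$,
set
\[
S(E)=\{\,k\gequ 1\ |\ [E]\text{ is not a base point of }|\cL^k|\,\}.
\]
This set is closed under addition, because sections can be multiplied. It
contains all large integers, because $\cL$ is ample. We call a set of
positive integers with these two properties a {\em numerical semigroup}
(omitting the customary element $0$). It turns out that $S(E)$ is subject to
no other restriction.

\begin{thm}
\label{semithm}
Let $S$ be a numerical semigroup. There is an integer $r_S$, independent of
the curve $C$, such that for each $r\gequ r_S$ some point $[E]$ of $SU(r)$
satisfies $S(E)=S$.
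\end{thm}

Thus the base loci need not decrease with the level. For example, in large
rank $|\cL^3|$ has base points which are not base points of $|\cL^2|$.

Both theorems are proved by comparing theta functions with determinants of
linear matrix pencils. \'Alvarez-C\'onsul and King \cite{AK} made such a
comparison in order to construct moduli spaces, by attaching a pencil to each
sheaf. We need to pass in the opposite direction, from an arbitrary pencil to
a bundle, and to keep exact control of the level. To a pencil $M$ of size $n$
in $g$ variables we attach an extension $E_M$ of rank $2n$. We show that
$E_M\otimes F$ has no cohomology for some $F$ of rank $k$ if and only if $M$
becomes invertible under some substitution of $k\times k$ matrices (Theorem
\ref{compthm}). The main point is that the bundles $F$ realize an open set of
substitutions.

The pencils themselves come from the theory of matrix identities. For Theorem
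\ref{rankthm} we use the Cayley--Hamilton construction with which Derksen and
Makam \cite{DM} obtained lower bounds for matrix semi-invariants, together
with a variant in two variables that is suited to curves of small genus. For
Theorem \ref{semithm} we use a theorem of Bergman and Small \cite{BS}, in the
manner of Bergman's work on rational identities \cite{Bg}.

Section \ref{pencils} is purely algebraic and supplies the required pencils.
The bundles $E_M$ and the comparison theorem are the subject of Section
\ref{extensions}. In Section \ref{basepoints} we deduce Theorems
\ref{rankthm} and \ref{semithm}, and then treat bundles of other degrees and
symplectic bundles.

\section{Linear pencils and matrix identities}
\label{pencils}

\subsection{Definitions and first properties}
\label{defs}
Let $P$ be a square matrix with entries in the free algebra
$\C\langle x_1,\ldots,x_m\rangle$. Substituting a tuple
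$X\in\Mat_k(\C)^m$ for the variables gives a complex block matrix $P(X)$.

\begin{defn}
We let $S(P)$ be the set of integers $k\gequ 1$ such that $P(X)$ is
invertible for some $X\in\Mat_k(\C)^m$.
\end{defn}

A {\em pencil} of size $n$ is a matrix $M=M_0+M_1x_1+\cdots+M_mx_m$ with
$M_i\in\Mat_n(\C)$, so that
\[
M(X)=M_0\otimes 1+M_1\otimes X_1+\cdots+M_m\otimes X_m .
\]
A pencil in $m$ variables is also a pencil in any larger number of variables.
We will use four elementary facts.

\medskip
(a) If $k\in S(P)$, then $P(X)$ is invertible for a dense set of $X$, since
$\det P(X)$ is a nonzero polynomial. Hence $S(P\oplus Q)=S(P)\cap S(Q)$.

\medskip
(b) The set $S(P)$ is closed under addition, as one sees from block diagonal
substitutions.

\medskip
(c) If $\sum_{i=0}^mM_i\otimes\xi_i$ is invertible for some
$\xi_0,\ldots,\xi_m\in\Mat_k(\C)$, then $k\in S(M)$. Indeed, after a small
perturbation $\xi_0$ is invertible, and we take $X_i=\xi_0^{-1}\xi_i$.

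\medskip
(d) For every $P$ there is a pencil $M$ in the same variables with
$S(M)=S(P)$.

\medskip
The last statement is Higman's linearization \cite{Hi}. If $P=P'+bc$, where
$b$ is a column and $c$ a row, then $P$ and
$\bigl(\begin{smallmatrix}P'&b\\-c&1\end{smallmatrix}\bigr)$ have the same
determinant under every substitution. In this way any monomial of degree at
least two in an entry of $P$ can be traded for two shorter monomials, and the
process ends with a pencil.

\subsection{Cayley--Hamilton pencils}
\label{ch}
Pencils with the properties in part (b) of the next proposition are due to
Derksen and Makam \cite{DM}, and part (a) adapts their idea. We prove both
parts.

\begin{prop}
\label{chprop}
For each $k\gequ 1$ there is a pencil $M$ with $S(M)=\{\,l\ |\ l>k\,\}$,
which may be taken either

\noindent
{\em (a)} of size $2k(k+1)$ in two variables, or

\noindent
{\em (b)} of size $k(k+2)$ in $k+1$ variables.
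\end{prop}

\begin{proof}
Let $X,Y_1,\ldots,Y_k$ be $l\times l$ matrices and put $Y_0=1$. Consider the
equations
\begin{equation}
\label{chsystem}
\sum_{j=0}^kX^jY_i\,w_j=0\qquad(0\lequ i\lequ k)
\end{equation}
in the unknown vectors $w_0,\ldots,w_k\in\C^l$.

Suppose that $l\lequ k$. By the Cayley--Hamilton theorem there are scalars
$c_0,\ldots,c_k$, not all zero, with $\sum c_jX^j=0$. For any $v\neq 0$, the
vectors $w_j=c_jv$ then form a nonzero solution of (\ref{chsystem}).

Suppose that $l>k$, and let $\zeta$ be a primitive $l$-th root of unity. On a
basis $(\epsilon_a)$ of $\C^l$ indexed by the integers modulo $l$, define
\begin{equation}
\label{clock}
X\epsilon_a=\zeta^a\epsilon_a\qquad\text{and}\qquad
Y\epsilon_a=\epsilon_{a+1},
\end{equation}
and take $Y_i=Y^i$. We have $X^jY^i=\zeta^{ij}Y^iX^j$, so (\ref{chsystem}) is
equivalent to
\[
\sum_{j=0}^k\zeta^{ij}X^jw_j=0\qquad(0\lequ i\lequ k).
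\]
The numbers $1,\zeta,\ldots,\zeta^k$ are distinct, so the Vandermonde matrix
$(\zeta^{ij})$ is invertible. For this substitution, therefore,
(\ref{chsystem}) has only the zero solution.

It remains to rewrite (\ref{chsystem}) as a square system of the stated size
whose coefficients have degree at most one in the matrices.

For (a), the variables are $X$ and $Y$, and $Y_i=Y^i$. We take as unknowns
the vectors $w_{ij}$ with $0\lequ i,j\lequ k$ and the vectors $h_{ij}$ with
$0\lequ i\lequ k$ and $1\lequ j\lequ k-1$. With the conventions $h_{i0}=0$
and $h_{ik}=w_{ik}$, the equations are
\begin{align*}
w_{ij}&=Yw_{i-1,j} && (1\lequ i\lequ k,\ \ 0\lequ j\lequ k),\\
h_{ij}&=w_{ij}+Xh_{i,j+1} && (0\lequ i\lequ k,\ \ 0\lequ j\lequ k-1).
\end{align*}
There are $2k(k+1)$ unknowns and as many equations. Put $w_j=w_{0j}$. The
first group of equations says that $w_{ij}=Y^iw_j$. Those in the second group
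with $j\g equ 1$ say that $h_{ij}=\sum_{a\gequ j}X^{a-j}Y^iw_a$, and those
with $j=0$ then become (\ref{chsystem}).

For (b), the unknowns are $w_0,\ldots,w_k$ and the vectors $h_{ij}$ with
$0\lequ i\lequ k$, $1\lequ j\lequ k$ and $(i,j)\neq(0,k)$. With the
conventions $h_{i0}=h_{i,k+1}=0$ and $h_{0k}=w_k$, the equations are
\[
h_{ij}=Y_iw_j+Xh_{i,j+1}\qquad
\bigl(0\lequ i,j\lequ k,\ \ (i,j)\neq(0,k)\bigr).
\]
This is a square system of size $(k+1)^2-1$, and eliminating the $h_{ij}$
again gives (\ref{chsystem}).
\end{proof}

\subsection{Pencils with a prescribed semigroup}
\label{semigroups}
Recall that a prime ring which satisfies a polynomial identity has a central
simple ring of fractions. The degree of this algebra is called the {\em PI
degree} of the ring. We need the following case of the main theorem of
\cite{BS}.

\begin{bsthm}
Let $R$ be a prime ring satisfying a polynomial identity. Then the PI degree
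of $R$ is a sum, with repetitions allowed, of PI degrees of rings $R/\m$,
where the $\m$ are maximal two-sided ideals of $R$.
\end{bsthm}

The next result is in substance due to Bergman \cite{Bg}, who worked with
rational identities in division rings. We derive it in the form that we will
use.

\begin{prop}
\label{bergprop}
For every numerical semigroup $S$ there is a pencil $M$ in two variables with
$S(M)=S$.
\end{prop}

\begin{proof}
Put $\cA=\C\langle x,y\rangle$, and let $s_1,\ldots,s_t$ be distinct integers
which generate $S$. The matrices (\ref{clock}) generate the full matrix
algebra, so there are surjective homomorphisms $\cA\to\Mat_{s_a}(\C)$. Their
kernels are distinct maximal ideals. If $I$ denotes the intersection of these
kernels, then
\begin{equation}
\label{crt}
\cA/I\simeq\Mat_{s_1}(\C)\times\cdots\times\Mat_{s_t}(\C).
\end{equation}
Let $\Sigma$ be the set of square matrices over $\cA$ which become invertible
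over $\cA/I$. By property (b) of \S\ref{defs}, we have $S\subset S(P)$ for
every $P\in\Sigma$. We claim that
\begin{equation}
\label{claim}
\bigcap_{P\in\Sigma}S(P)=S.
\end{equation}
Granting this, choose for each of the finitely many positive integers
$k\notin S$ a matrix $P_k\in\Sigma$ with $k\notin S(P_k)$. The direct sum $P$
of these matrices and the $1\times1$ identity matrix satisfies $S(P)=S$, by
property (a). Property (d) then provides the pencil.

To prove (\ref{claim}), let $k$ belong to the left-hand side. Let $\Omega$ be
the field of rational functions in the entries of two generic $k\times k$
matrices, and map $\cA$ to $\Mat_k(\Omega)$ by sending $x$ and $y$ to these
matrices. We omit this map from the notation. By the choice of $k$, each
$P\in\Sigma$ becomes invertible over $\Mat_k(\Omega)$. Define
\[
R=\{\,uP^{-1}v\ |\ P\in\Sigma,\ u\text{ a row and }v\text{ a column over }
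\cA\,\}\subset\Mat_k(\Omega).
\]
This set contains the image of $\cA$. It is a ring, because of the formulas
\begin{align*}
uP^{-1}v+u'Q^{-1}v'&=\begin{pmatrix}u&u'\end{pmatrix}
\begin{pmatrix}P&0\\0&Q\end{pmatrix}^{-1}\begin{pmatrix}v\\v'\end{pmatrix},\\
uP^{-1}v\cdot u'Q^{-1}v'&=\begin{pmatrix}u&0\end{pmatrix}
\begin{pmatrix}P&-vu'\\0&Q\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix}.
\end{align*}
The ring $R$ spans $\Mat_k(\Omega)$ over $\Omega$. It is therefore prime and
satisfies the same multilinear identities as $\Mat_k(\Omega)$, so its PI
degree is $k$.

Let $a\in I$ and $b=uP^{-1}v\in R$. The matrix
\[
\begin{pmatrix}P&v\\au&1\end{pmatrix}
\]
is block triangular modulo $I$, and hence lies in $\Sigma$. Its Schur
complement $1-ab$ is therefore invertible, and $(1-ab)^{-1}$ is an entry of
the inverse matrix, so it belongs to $R$. As $b$ is arbitrary, the image of
$a$ lies in the Jacobson radical of $R$, and thus in every maximal two-sided
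ideal $\m$.

We obtain a homomorphism $\cA/I\to R/\m$. It is surjective, since the
matrices in $\Sigma$ already have inverses over $\cA/I$. By (\ref{crt}), the
simple ring $R/\m$ is isomorphic to one of the $\Mat_{s_a}(\C)$. The
Bergman--Small Theorem now shows that $k$ is a sum of integers $s_a$, that
is, $k\in S$.
\end{proof}

\section{Extensions and matrix divisors}
\label{extensions}

\subsection{Definition of $E_M$}
\label{em}
Fix a line bundle $A$ of degree one on $C$. Let $K$ be the canonical bundle
and put $N=K\otimes A^2$. Since $N$ has degree $2g$, it is globally generated
and $h^0(N)=g+1$.

\begin{lemma}
\label{basis}
There are distinct points $p_1,\ldots,p_g$ of $C$ and a basis
$\omega_0,\ldots,\omega_g$ of $H^0(N)$ such that \\
{\em (i)} no nonzero section of $K$ vanishes at all the $p_j$; \\
{\em (ii)} $\omega_0$ has a simple zero at each $p_j$; \\
{\em (iii)} for $1\lequ i,j\lequ g$, we have $\omega_i(p_j)\neq 0$ if and
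only if $i=j$.
\end{lemma}

\begin{proof}
The $g$-tuples of distinct points which impose independent conditions on both
$H^0(K)$ and $H^0(N)$ form a dense open set $U\subset C^g$. Each such tuple
lies on a unique divisor in $|N|\simeq\bP^g$. The resulting morphism
$U\to\bP^g$ has finite fibers, so it is dominant. By Bertini's theorem we may
choose a tuple in $U$ whose divisor is reduced. Let $\omega_0$ be an equation
for this divisor. The sections $\omega_1,\ldots,\omega_g$ exist because the
points impose independent conditions on $H^0(N)$.
\end{proof}

We fix such points and sections, and let $e_0,\ldots,e_g$ be the basis of
$H^1(A^{-2})$ which is Serre dual to $\omega_0,\ldots,\omega_g$.

\begin{defn}
For a pencil $M=M_0+M_1x_1+\cdots+M_gx_g$ of size $n$, let $E_M$ be the
extension
\begin{equation}
\label{ext}
0\lra\C^n\otimes A^{-1}\lra E_M\lra\C^n\otimes A\lra 0
\end{equation}
with class $\sum_{i=0}^gM_i\otimes e_i$ in $\Mat_n(\C)\otimes H^1(A^{-2})$.
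\end{defn}

The bundle $E_M$ has rank $2n$ and trivial determinant.

Call a bundle $F$ of rank $k$ and degree $k(g-1)$ {\em admissible} if
\[
H^1(A\otimes F)=0\qquad\text{and}\qquad H^0(A^{-1}\otimes F)=0.
\]
In this case, cup product with $e_i$ defines a map
\[
\xi_i\colon H^0(A\otimes F)\lra H^1(A^{-1}\otimes F)
\]
between spaces which both have dimension $k$, by Riemann--Roch. Tensoring
(\ref{ext}) with $F$ gives the exact sequence
\begin{multline}
\label{les}
0\lra H^0(E_M\otimes F)\lra\C^n\otimes H^0(A\otimes F)\\
\xrightarrow{\ \sum M_i\otimes\xi_i\ }\C^n\otimes H^1(A^{-1}\otimes F)
\lra H^1(E_M\otimes F)\lra 0.
\end{multline}

\subsection{Matrix divisors}
\label{matdiv}
We now show that the maps $\xi_i$ satisfy no algebraic relations as $F$
varies. The bundles used for this purpose are obtained from the divisor
$p_1+\cdots+p_g$ by replacing the local coordinate of each point with a
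matrix. They are matrix divisors in the classical sense (see \cite{T}).

\begin{prop}
\label{freeprop}
For each $k\gequ 1$ there is a neighborhood $\mathcal U$ of $0$ in
$\Mat_k(\C)^g$, in the classical topology, with the following property. For
every $X\in\mathcal U$ there is an admissible bundle $F$ of rank $k$ such
that, in suitable bases,
\[
\xi_0=1\qquad\text{and}\qquad\xi_i=X_i\quad(1\lequ i\lequ g).
\]
\end{prop}

\begin{proof}
Choose disjoint coordinate discs $\Delta_j=\{|z_j|<1\}$ centered at the
points $p_j$. Trivialize $N$ on each disc and write $\omega_i=f_{ij}(z_j)$ on
$\Delta_j$. By Lemma \ref{basis} we may arrange that
\begin{equation}
\label{normal}
f_{ij}(0)=\delta_{ij}\quad(1\lequ i,j\lequ g),\qquad
f_{0j}(0)=0,\qquad f_{0j}'(0)\neq 0.
\end{equation}

Let $Z=(Z_1,\ldots,Z_g)$ be a tuple of $k\times k$ matrices of small norm.
Define $V_Z$ to be the sheaf of meromorphic column vectors $v$ of length $k$
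which are holomorphic outside the discs, and for which $(z_j-Z_j)\,v$ is
holomorphic on $\Delta_j$ for every $j$. This is a holomorphic, hence
algebraic, vector bundle containing $\cO^k$. Its degree is $gk$, because
$\det(z_j-Z_j)$ has $k$ zeros in $\Delta_j$. Thus
\[
F=A^{-1}\otimes V_Z
\]
has rank $k$ and degree $k(g-1)$.

The dual $V_Z^*$ is the sheaf of holomorphic row vectors $u$ such that
$u\,(z_j-Z_j)^{-1}$ is holomorphic on each $\Delta_j$. For a row vector
$u=\sum_a b_az_j^a$ on $\Delta_j$, this condition is equivalent to
\begin{equation}
\label{eval}
\sum_a b_aZ_j^a=0.
\end{equation}
To see this, let $c$ be the left-hand side of (\ref{eval}). The difference
$u-c=\sum b_a(z_j^a-Z_j^a)$ is divisible on the right by $z_j-Z_j$. On the
other hand, the residues of $c\,(z_j-Z_j)^{-1}$ in $\Delta_j$ add up to $c$,
so this last function is holomorphic only if $c=0$.

By (\ref{eval}), the space $H^0(K\otimes V_Z^*)$ is the kernel of a linear
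map $H^0(K)^k\to\C^{gk}$ which depends continuously on $Z$. This map is
injective for $Z=0$, by Lemma \ref{basis}(i), and hence for all small $Z$.
Serre duality and Riemann--Roch give
\begin{equation}
\label{hzero}
H^1(A\otimes F)=0\qquad\text{and}\qquad H^0(A\otimes F)=\C^k,
\end{equation}
where $\C^k$ is the space of constant column vectors.

Next, $H^1(A^{-1}\otimes F)$ is dual to $H^0(N\otimes V_Z^*)$. By
(\ref{eval}), the latter space consists of the sums
$\omega=\sum_{i=0}^g\omega_iu_i$, where the $u_i$ are constant row vectors
such that
\begin{equation}
\label{rows}
\sum_{i=0}^gu_i\,f_{ij}(Z_j)=0\qquad(1\lequ j\lequ g).
\end{equation}
Consider the block matrix $B(Z)=\bigl(f_{ij}(Z_j)\bigr)_{1\lequ i,j\lequ g}$.
It is the identity for $Z=0$, so for small $Z$ we can define $k\times k$
matrices $X_i(Z)$ by
\[
\bigl(X_1(Z),\ldots,X_g(Z)\bigr)=
-\bigl(f_{01}(Z_1),\ldots,f_{0g}(Z_g)\bigr)\,B(Z)^{-1}.
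\]
Put $X_0(Z)=1$. The solutions of (\ref{rows}) are then given by
$u_i=u_0X_i(Z)$, with $u_0$ arbitrary. Hence $h^1(A^{-1}\otimes F)=k$, and so
$h^0(A^{-1}\otimes F)=0$. Together with (\ref{hzero}), this shows that $F$ is
admissible.

Use $u_0$ to identify $H^0(N\otimes V_Z^*)$ with the space of row vectors,
and thereby $H^1(A^{-1}\otimes F)$ with $\C^k$. For a constant column vector
$v$, the Serre pairing gives
\[
\langle\,\xi_i(v),\,\omega\,\rangle=\langle\,e_i,\,\omega v\,\rangle
=u_iv=u_0X_i(Z)\,v.
\]
Therefore $\xi_i=X_i(Z)$ for $0\lequ i\lequ g$.

Finally, (\ref{normal}) implies that
\[
X_j(Z)=-f_{0j}'(0)\,Z_j+O(|Z|^2)\qquad(1\lequ j\lequ g).
\]
By the inverse function theorem, the image of the holomorphic map
$Z\mapsto(X_1(Z),\ldots,X_g(Z))$ contains a neighborhood of $0$.
\end{proof}

\subsection{The comparison theorem}
\label{comparison}
We say that two bundles $E$ and $F$ are {\em orthogonal} if
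$H^0(E\otimes F)=H^1(E\otimes F)=0$.

\begin{thm}
\label{compthm}
Let $M$ be a pencil in $g$ variables and let $k\gequ 1$. There is a bundle of
rank $k$ orthogonal to $E_M$ if and only if $k\in S(M)$.
\end{thm}

\begin{proof}
Suppose that $F$ has rank $k$ and is orthogonal to $E_M$. Then
$\deg F=k(g-1)$, by Riemann--Roch. By (\ref{ext}), the space
$\C^n\otimes H^0(A^{-1}\otimes F)$ injects into $H^0(E_M\otimes F)$, and
$\C^n\otimes H^1(A\otimes F)$ is a quotient of $H^1(E_M\otimes F)$. Hence $F$
is admissible, and (\ref{les}) shows that $\sum M_i\otimes\xi_i$ is
invertible. Property (c) of \S\ref{defs} gives $k\in S(M)$.

Conversely, suppose that $k\in S(M)$. By property (a), the matrix $M(X)$ is
invertible for some $X$ in the neighborhood $\mathcal U$ of Proposition
\ref{freeprop}. For the corresponding bundle $F$, the middle map in
(\ref{les}) is $M(X)$. Thus $F$ is orthogonal to $E_M$.
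\end{proof}

\section{Base points}
\label{basepoints}

\subsection{Theta sections}
\label{theta}
Two nonzero orthogonal bundles $E$ and $F$ are both semistable. Indeed, a
subbundle $E'\subset E$ of larger slope would satisfy $\chi(E'\otimes F)>0$,
and would give a nonzero section of $E\otimes F$; the same argument applies
to $F$.

Let $\Lambda$ be a line bundle of degree $d$, and put $h=\gcd(r,d)$ and
$r_0=r/h$. Write $SU(r,\Lambda)$ for the moduli space of semistable bundles
of rank $r$ and determinant $\Lambda$, and again $\cL$ for the ample
generator of its Picard group. A semistable bundle $F$ of rank $kr_0$ and
slope $g-1-d/r$ determines, up to a scalar, a section $\theta_F$ of $\cL^k$
\cite{DN}. This section vanishes at $[E]$ if and only if
$H^0(E\otimes F)\neq 0$. We use the theorem of Marian and Oprea \cite{MO},
proved first by Belkale \cite{Be1} for general curves and $d=0$, in the
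following form.

\begin{sdthm}
The sections $\theta_F$ span $H^0(SU(r,\Lambda),\cL^k)$.
\end{sdthm}

For a point $[E]$ of $SU(r)$ we have $r_0=1$, and therefore
\begin{equation}
\label{ranks}
S(E)=\{\,k\gequ 1\ |\ \text{some bundle of rank $k$ is orthogonal to $E$}\,\}.
\end{equation}

\begin{prop}
\label{allranks}
Let $M$ be a pencil of size $n$ in at most $g$ variables, with $S(M)$
nonempty. For every $r\gequ 2n$, the bundle $E=E_M\oplus\cO^{r-2n}$ defines a
point of $SU(r)$, and $S(E)=S(M)$.
\end{prop}

\begin{proof}
By Theorem \ref{compthm}, some nonzero bundle is orthogonal to $E_M$. Hence
$E_M$ is semistable, and so is $E$. A bundle orthogonal to $E$ is orthogonal
to $E_M$, so (\ref{ranks}) and Theorem \ref{compthm} give $S(E)\subset S(M)$.

Now let $k\in S(M)$. In the moduli space of semistable bundles of rank $k$
and degree $k(g-1)$, the bundles orthogonal to $E_M$ form a nonempty open
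set. So do the bundles orthogonal to $\cO$, as we see by taking the sum of
$k$ copies of a line bundle of degree $g-1$ without sections. The moduli
space is irreducible, so these two open sets meet. Hence $k\in S(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankthm}]
Apply Proposition \ref{allranks} to the pencils of Proposition \ref{chprop}.
The pencil in part (a) has $2\lequ g$ variables and $2n=4k(k+1)$. The pencil
in part (b) has $k+1$ variables, so it can be used when $g>k$, and it has
$2n=2k(k+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semithm}]
Apply Proposition \ref{allranks} to the pencil of Proposition \ref{bergprop},
and let $r_S$ be twice its size. This pencil has two variables and does not
depend on $C$.
\end{proof}

\medskip
\noindent
{\bf Example.} On every curve of genus at least two, $|\cL^2|$ has base
points for all $r\gequ 24$, and $|\cL^3|$ has base points for all $r\gequ 48$.
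The first bound improves to $r\gequ 16$ when $g\gequ 3$, and the second to
$r\gequ 30$ when $g\gequ 4$.

\medskip
The inequality (\ref{lower}) is a restatement of $r<4k(k+1)$. Since the point
in Theorem \ref{rankthm} is a base point at all levels up to $k$
simultaneously, we also obtain

\begin{cor}
\label{algebra}
If $r\gequ 4k(k+1)$, then the algebra
$\bigoplus_{l\gequ 0}H^0(SU(r),\cL^l)$ is not integral over the subalgebra
generated by the theta functions of level at most $k$.
\end{cor}

\begin{proof}
The homogeneous elements of positive degree in the subalgebra all vanish at
the point given by Theorem \ref{rankthm}. The same is then true of any
homogeneous element of positive degree which is integral over the subalgebra.
However, some section of $\cL^{k+1}$ does not vanish at this point.
\end{proof}

\subsection{Other degrees and symplectic bundles}
\label{other}
A lower bound of order $\sqrt{r}$ holds for every fixed slope. We keep the
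notation of \S\ref{theta}.

\begin{cor}
\label{degrees}
Let $k\gequ 1$ and put $l=kr_0^2$. If $h\gequ 4l(l+1)$, then the linear
series $|\cL^k|$ on $SU(r,\Lambda)$ has base points.
\end{cor}

\begin{proof}
By Theorem \ref{rankthm} there is a point $[E]$ of $SU(h)$ with
$l\notin S(E)$. Choose a stable bundle $W$ of rank $r_0$ such that
$(\det W)^h\simeq\Lambda$. In characteristic zero a tensor product of
semistable bundles is semistable, so $E\otimes W$ defines a point of
$SU(r,\Lambda)$. If $F$ has rank $kr_0$ and slope $g-1-d/r$, then
$W\otimes F$ has rank $l$ and slope $g-1$. By (\ref{ranks}) we have
$H^0(E\otimes W\otimes F)\neq 0$. Hence every $\theta_F$ vanishes at
$[E\otimes W]$.
\end{proof}

Finally, let $\cL$ denote the ample generator of the Picard group of the
moduli space of semistable symplectic bundles of rank $2n$. The symplectic
form of strange duality was conjectured by Beauville \cite{B2}, and proved by
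Abe \cite{Ab1}, \cite{Ab2} for general curves and by Belkale \cite{Be2} for
all curves. It implies that the sections of $\cL^k$ are spanned by Pfaffian
sections attached to semistable bundles $F$ of rank $2k$ with a $K$-valued
symplectic form. The section attached to $F$ vanishes at $[V]$ if and only if
$H^0(V\otimes F)\neq 0$.

\begin{cor}
\label{symplectic}
If $k\gequ 1$ and $n\gequ 8k(2k+1)$, then $|\cL^k|$ has base points on the
moduli space of semistable symplectic bundles of rank $2n$.
\end{cor}

\begin{proof}
By Theorem \ref{rankthm} there is a point $[E]$ of $SU(n)$ with
$2k\notin S(E)$. Give $V=E\oplus E^*$ the standard symplectic form, for which
both summands are Lagrangian. Each bundle $F$ as above has rank $2k$ and
slope $g-1$, so $H^0(E\otimes F)\neq 0$ by (\ref{ranks}). Thus all the
Pfaffian sections vanish at $[V]$.
\end{proof}

\begin{thebibliography}{Ab2}

\bibitem[Ab1]{Ab1} T. Abe :
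{\em Strange duality for parabolic symplectic bundles on a pointed projective
line}, Internat. Math. Res. Notices 2008.

\bibitem[Ab2]{Ab2} T. Abe :
{\em Degeneration of the strange duality map for symplectic bundles},
J. reine angew. Math. {\bf 631} (2009), 181--220.

\bibitem[AK]{AK} L. \'Alvarez-C\'onsul and A. King :
{\em A functorial construction of moduli of sheaves},
Invent. Math. {\bf 168} (2007), 613--666.

\bibitem[Ar]{Ar} D. Arcara :
{\em A lower bound for the dimension of the base locus of the generalized
theta divisor}, C. R. Math. Acad. Sci. Paris {\bf 340} (2005), 131--134.

\bibitem[B1]{B1} A. Beauville :
{\em Vector bundles on curves and generalized theta functions: recent results
and open problems}, in Current topics in complex algebraic geometry, 17--33,
MSRI Publ. {\bf 28}, Cambridge Univ. Press, 1995.

\bibitem[B2]{B2} A. Beauville :
{\em Orthogonal bundles on curves and theta functions},
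Ann. Inst. Fourier {\bf 56} (2006), 1405--1418.

\bibitem[Be1]{Be1} P. Belkale :
{\em The strange duality conjecture for generic curves},
J. Amer. Math. Soc. {\bf 21} (2008), 235--258.

\bibitem[Be2]{Be2} P. Belkale :
{\em Strange duality and the Hitchin/WZW connection},
J. Differential Geom. {\bf 82} (2009), 445--465.

\bibitem[Bg]{Bg} G. M. Bergman :
{\em Rational relations and rational identities in division rings I, II},
J. Algebra {\bf 43} (1976), 252--266 and 267--297.

\bibitem[BS]{BS} G. M. Bergman and L. W. Small :
{\em P.I. degrees and prime ideals}, J. Algebra {\bf 33} (1975), 435--462.

\bibitem[DM]{DM} H. Derksen and V. Makam :
{\em Polynomial degree bounds for matrix semi-invariants},
Adv. Math. {\bf 310} (2017), 44--63.

\bibitem[DN]{DN} J.-M. Dr\'ezet and M. S. Narasimhan :
{\em Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables
sur les courbes alg\'ebriques}, Invent. Math. {\bf 97} (1989), 53--94.

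\bibitem[F]{F} G. Faltings :
{\em Stable $G$-bundles and projective connections},
J. Algebraic Geom. {\bf 2} (1993), 507--568.

\bibitem[He]{He} G. Hein :
{\em Raynaud vector bundles}, arXiv preprint (2007).

\bibitem[Hi]{Hi} G. Higman :
{\em The units of group-rings},
Proc. London Math. Soc. (2) {\bf 46} (1940), 231--248.

\bibitem[LP]{LP} J. Le Potier :
{\em Module des fibr\'es semi-stables et fonctions th\^eta}, in Moduli of
vector bundles, 83--101, Lecture Notes in Pure and Appl. Math. {\bf 179},
Dekker, New York, 1996.

\bibitem[MO]{MO} A. Marian and D. Oprea :
{\em The level-rank duality for non-abelian theta functions},
Invent. Math. {\bf 168} (2007), 225--247.

\bibitem[Pa]{Pa} C. Pauly :
{\em Rank four vector bundles without theta divisor over a curve of genus
two}, Adv. Geom. {\bf 10} (2010), 647--657.

\bibitem[P1]{P1} M. Popa :
{\em On the base locus of the generalized theta divisor},
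C. R. Acad. Sci. Paris S\'er. I Math. {\bf 329} (1999), 507--512.

\bibitem[P2]{P2} M. Popa :
{\em Dimension estimates for Hilbert schemes and effective base point
freeness on moduli spaces of vector bundles on curves},
Duke Math. J. {\bf 107} (2001), 469--495.

\bibitem[PR]{PR} M. Popa and M. Roth :
{\em Stable maps and Quot schemes},
Invent. Math. {\bf 152} (2003), 625--663.

\bibitem[R]{R} M. Raynaud :
{\em Sections des fibr\'es vectoriels sur une courbe},
Bull. Soc. Math. France {\bf 110} (1982), 103--125.

\bibitem[S]{S} O. Schneider :
{\em Sur la dimension de l'ensemble des points base du fibr\'e d\'eterminant
sur l'espace des modules des fibr\'es vectoriels sur une courbe},
Ann. Inst. Fourier {\bf 57} (2007), 481--490.

\bibitem[T]{T} A. N. Tyurin :
{\em Classification of vector bundles over an algebraic curve of arbitrary
genus}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 29} (1965), 657--688.

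\end{thebibliography}
\end{document}
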